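\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Asymptotic Log-Concavity of Barycentric Subdivisions of Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenti and Welker asked whether the barycentric subdivision of the boundary of every convex polytope has a real-rooted $h$-polynomial.
It is now known that this polynomial need not even be log-concave.
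We show that the main consequences of real-rootedness survive in high dimension under a bound on size alone, with no assumption on the shape of the faces.
If a $d$-polytope has at most $\exp(o(d^{3/2}/\log d))$ flags, then the $h$- and $f$-vectors of its barycentric subdivision are log-concave at all but $o(d)$ indices, and the $f$-vector is unimodal.
This covers all $0/1$-polytopes and all polytopes with polynomially many vertices or facets.
If it has at most $\exp(o(d^2))$ flags, the $h$-vector obeys the same central and local limit theorems as the Eulerian numbers.
For every polytope, we determine the variance of the $h$-vector up to a factor of $2+o(1)$.
The proofs rest on an entropy inequality that bounds how often a random flag passes through a polygon other than a triangle.
We end by disproving a conjecture of Hlavacek and Solus on stable shellings.
\end{abstract}

\maketitle

\section{Introduction}
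\label{sec: intro}
A polynomial $p=p_0+p_1x+\cdots+p_dx^d$ with positive coefficients is \emph{log-concave} if $p_j^2\geq p_{j-1}p_{j+1}$ for all $0<j<d$.
It is \emph{unimodal} if its coefficients first rise and then fall.
If $p$ is real-rooted then it has both properties, and its coefficients are approximately normally distributed as soon as their variance is large \cite{H67}.
These consequences account for much of the interest in real-rootedness in the enumeration of faces.

Let $P$ be a convex $d$-polytope, and let
\[
f_P(y)=\sum_{j=0}^d a_jy^j
\qquad\text{and}\qquad
h_P(x)=\sum_{j=0}^d h_jx^j=(1-x)^df_P\Big(\frac{x}{1-x}\Big)
\]
be the $f$- and $h$-polynomials of the barycentric subdivision $\sd(\partial P)$.
Thus $a_j$ counts chains of $j$ proper nonempty faces of $P$.
Brenti and Welker \cite{BW08} proved that $h_P$ is real-rooted when $P$ is simplicial or simple, and they asked about arbitrary polytopes.
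Hlavacek and Solus \cite{HS} approached this question through a special class of shellings, and Athanasiadis \cite{A21} answered it positively for cubical polytopes.
The answer is also positive for $d\leq5$ \cite{G05}.
In general it is negative: Faustini, Ferroni and Piazza \cite{FFP} recently found a $140$-polytope for which neither $h_P$ nor $f_P$ is log-concave.

In this paper, we show that these polynomials nevertheless behave like those of a simplex, for a class of polytopes that is not defined by the shape of its faces.
A single statistic controls the comparison.
A \emph{flag} of $P$ is a maximal chain of faces $\emptyset=F_0\subset F_1\subset\cdots\subset F_{d+1}=P$, and $\Phi(P)$ denotes the number of flags.
For $1\leq i\leq d-1$ the quotient $F_{i+2}/F_{i-1}$ is a polygon, say with $k_i\geq 3$ vertices.
Choosing the flag uniformly at random, we set
\[
\delta_i:=\E\Big[1-\frac{3}{k_i}\Big]
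\qquad\text{and}\qquad
D(P):=\delta_1+\cdots+\delta_{d-1},
\]
and we call $D(P)$ the \emph{defect} of $P$.
It is nonnegative and invariant under duality.

\begin{theorem}
\label{thm: log-concave}
For every $\varepsilon>0$ there exist $\eta>0$ and $d_0$ with the following property.
If $P$ is a $d$-polytope with $d\geq d_0$ and $D(P)\leq\eta\sqrt d/\log d$, then
\[
h_j^2>h_{j-1}h_{j+1}
\quad\text{and}\quad
a_j^2>a_{j-1}a_{j+1}
\qquad\text{for all }\ \varepsilon d\leq j\leq(1-\varepsilon)d,
\]
and $f_P$ is unimodal.
\end{theorem}

Let $X_P$ be the random variable with $\Pr(X_P=j)=h_j/\Phi(P)$.

\begin{theorem}
\label{thm: normal}
Along any sequence of polytopes $P$ with dimension $d\to\infty$, the variable $(X_P-d/2)/\sqrt{d/12}$ converges in distribution to a standard normal if and only if $D(P)=o(d)$.
In that case, uniformly in $j$,
\[
\frac{h_j}{\Phi(P)}=\sqrt{\frac{6}{\pi d}}\;e^{-6(j-d/2)^2/d}+o(d^{-1/2}).
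\]
\end{theorem}

What makes these results applicable is that only an enormous polytope can have a large defect.
Write $f_i(P)$ for the number of $i$-dimensional faces of $P$.
All logarithms are natural.

\begin{theorem}
\label{thm: defect}
Every $d$-polytope $P$ with $d\geq2$ satisfies
\[
D(P)\leq\min\Big\{\log f_0(P),\ \log f_{d-1}(P),\ \frac{2\log\Phi(P)}{d},\ \frac{d+20}{8}\Big\}.
\]
Moreover, $\frac{d-16}{24}\leq\Var X_P\leq\frac{d+2}{12}$.
\end{theorem}

Hence Theorem~\ref{thm: log-concave} applies whenever $\log\Phi(P)=o(d^{3/2}/\log d)$, and the limit theorems hold whenever $\log\Phi(P)=o(d^2)$.
For comparison, a $0/1$-polytope has $\log\Phi(P)=O(d\log d)$.
These results do not reach all polytopes.
They would if $D(P)$ were bounded by an absolute constant, and we know of no polytope with $D(P)\geq1$.
We have not been able to prove such a bound.

The paper is organized as follows.
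Section~\ref{sec: prelim} collects what we need on random flags, the $\cc\dd$-index and local limit theorems.
In Section~\ref{sec: defect} we prove Theorem~\ref{thm: defect}.
In Section~\ref{sec: comparison} we compare $h_P$ with the Eulerian polynomial, and in Section~\ref{sec: apps} we deduce Theorems~\ref{thm: log-concave} and~\ref{thm: normal} and list families to which they apply.
In Section~\ref{sec: stable} we settle three problems from \cite{HS} on stable shellings, and we pose two questions.

\section{Preliminaries}
\label{sec: prelim}
Throughout, $N:=d+1$, and the \emph{rank} of a polytope or a face is its dimension plus one.
Each interval $[F,G]$ in a face lattice is the face lattice of a polytope $G/F$.
A polytope of rank $n$ has at least $n$ vertices, and hence at least $n!$ flags.
It has exactly $n!$ flags if $n\leq 2$, and we set its defect to be $0$ in that case.
See \cite{Z95} for background.

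\subsection{Random flags}
Let $(F_0,\ldots,F_N)$ be a uniformly random flag of $P$.
For an integer interval $I=[i,j]\subseteq[0,N]$, put $|I|:=j-i$ and $\Phi_I:=\Phi(F_j/F_i)$.
A set $S\subseteq[d]$ cuts $[0,N]$ into $|S|+1$ such intervals, which we call its \emph{parts}.
Given the faces $F_i$ with $i\in S$, the restrictions of the flag to the parts are independent and uniform.
In particular,
\begin{equation}
\label{eqn: local defect}
\E\,D(F_j/F_i)=\delta_{i+1}+\cdots+\delta_{j-2},
\end{equation}
and the number $f_S$ of chains of faces with rank set $S$ is
\begin{equation}
\label{eqn: flag numbers}
f_S=\Phi(P)\,\E\prod_{I\text{ part of }S}\frac1{\Phi_I}.
\end{equation}
Substituting $x=1/(1+\tau)$ in the definition of $h_P$ gives
\begin{equation}
\label{eqn: partition function}
\frac{h_P(x)}{x^d\,\Phi(P)}=\E\sum_{S\subseteq[d]}\ \prod_{I\text{ part of }S}\frac{\tau^{|I|-1}}{\Phi_I}.
\end{equation}
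The next formula is the analogue of the variance formula for descents in finite Coxeter groups \cite{KS20}.

\begin{lemma}
\label{lem: variance}
For $d\geq2$ we have $\E X_P=d/2$ and $\Var X_P=\frac{d+2}{12}-\frac13D(P)$.
\end{lemma}

\begin{proof}
The left side of \eqref{eqn: partition function} is $\E(1+\tau)^{d-X_P}$.
A segment has $2$ flags and a $k$-gon has $2k$.
So the coefficients of $\tau$ and $\tau^2$ give
\[
\E[d-X_P]=\frac d2,
\qquad
\E\binom{d-X_P}{2}=\frac14\binom{d-1}{2}+\sum_{i=1}^{d-1}\E\frac1{2k_i}.
\]
Hence $\Var X_P=\frac{2-d}{4}+\sum_i\E[1/k_i]$, and $\E[1/k_i]=(1-\delta_i)/3$.
\end{proof}

\subsection{The $\cc\dd$-index}
\label{subsec: cd}
Let $h_S:=\sum_{T\subseteq S}(-1)^{|S\setminus T|}f_T$.
Let $u_S$ be the word of length $d$ in noncommuting letters $\mathbf a,\mathbf b$ that has $\mathbf b$ in the positions of $S$.
Stanley \cite{S94} proved that $\Psi_P:=\sum_Sh_Su_S$ is a polynomial with nonnegative coefficients in $\cc=\mathbf a+\mathbf b$ and $\dd=\mathbf{ab}+\mathbf{ba}$.
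Define the \emph{random word} of $P$ by choosing a $\cc\dd$-word with $\ell$ letters with probability $2^\ell/\Phi(P)$ times its coefficient in $\Psi_P$.
Let $Y$ be the number of $\cc$'s in it.
Setting $\mathbf a=1$ and $\mathbf b=x$ gives
\begin{equation}
\label{eqn: mixture}
\frac{h_P(x)}{\Phi(P)}=\E\Big[\Big(\frac{1+x}2\Big)^Yx^{\frac{d-Y}2}\Big],
\qquad
\frac{f_P(y)}{\Phi(P)}=\E\Big[\Big(\frac{1+2y}2\Big)^Y(y+y^2)^{\frac{d-Y}2}\Big].
\end{equation}
In particular $h_j=h_{d-j}$, and $\E Y=4\Var X_P$.

\subsection{Tilting and local limits}
For a polynomial $p$ with nonnegative coefficients and $z>0$, let $X(p,z)$ take the value $j$ with probability $p_jz^j/p(z)$.
If $p$ is real-rooted, then $X(p,z)$ is a sum of independent Bernoulli variables.

Write $h_\Delta$ and $f_\Delta$ for the polynomials of the $d$-simplex.
Both are real-rooted, since $h_\Delta$ is the Eulerian polynomial, determined by $\sum_{t\geq0}(t+1)^Nx^t=h_\Delta(x)/(1-x)^{N+1}$.
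The mean $m(x):=\E X(h_\Delta,x)$ is continuous and increasing in $x$, and $m(1)=d/2$.
For $0<x<1$, grouping the terms of the series in pairs shows that $h_\Delta(x)\leq2^{N+1}h_\Delta(x^2)$.
Jensen's inequality gives $h_\Delta(x)/h_\Delta(x^2)\geq x^{-m(x^2)}$, so
\begin{equation}
\label{eqn: mean}
m(x^2)\leq\frac{(N+1)\log2}{\log(1/x)}.
\end{equation}
The following is a standard use of Fourier inversion.
Let $g$ be the standard normal density.

\begin{lemma}
\label{lem: local}
Let $X$ run through a sequence of integer-valued random variables, with associated parameters $d\to\infty$, $\mu$ and $\sigma=\Theta(\sqrt d)$.
Suppose that $(X-\mu)/\sigma$ converges in distribution to a standard normal, and that for some fixed $c>0$
\begin{equation}
\label{eqn: smooth}
|\E e^{\mathrm i\theta X}|\leq e^{-cd\theta^2}+e^{-cd}\qquad(|\theta|\leq\pi).
\end{equation}
Put $p_j=\Pr(X=j)$.
Then $\sigma p_j=g((j-\mu)/\sigma)+o(1)$ uniformly in $j$.
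If $\mu$ is an integer, then $p_\mu^2>p_{\mu-1}p_{\mu+1}$ for all large $d$.
\end{lemma}

\begin{proof}
Let $\nabla p_j=p_{j+1}-p_j$ and $z=(j-\mu)/\sigma$.
For $r=0,1,2$,
\[
\sigma^{r+1}\nabla^rp_j=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\sigma^r(e^{-\mathrm it/\sigma}-1)^r\,e^{-\mathrm itz}\,\E e^{\mathrm it(X-\mu)/\sigma}\,dt.
\]
By \eqref{eqn: smooth} the integrand is at most $|t|^r(e^{-c't^2}+e^{-cd})$ in absolute value.
Dominated convergence therefore gives $\sigma^{r+1}\nabla^rp_j=g^{(r)}(z)+o(1)$, uniformly in $j$.
Finally,
\[
\sigma^4(p_\mu^2-p_{\mu-1}p_{\mu+1})=\sigma^4\big(\nabla p_\mu\,\nabla p_{\mu-1}-p_\mu\nabla^2p_{\mu-1}\big)\longrightarrow-g(0)g''(0)>0.\qedhere
\]
\end{proof}

\section{Bounding the Defect}
\label{sec: defect}

\subsection{An entropy inequality}
Blind and Blind \cite{BB90} showed that a $d$-polytope without triangular faces has at least $2^d$ vertices.
The next proposition is in the same spirit, but it uses all intervals of rank three and needs information only on average.
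Let $H$ denote Shannon entropy, and put $\ell_i:=\E\log(k_i-2)$.

\begin{proposition}
\label{prop: entropy}
For a uniformly random flag of a $d$-polytope $P$,
\[
\sum_{i=1}^{d-1}\ell_i\leq2H(F_1)
\qquad\text{and}\qquad
d\sum_{i=1}^{d-1}\ell_i\leq4\log\Phi(P).
\]
\end{proposition}

\begin{proof}
For $i\in[d]$, let $s_i$ be the involution on flags that changes the face of rank $i$ and no other face.
Say that a vertex $v$ \emph{enters} a flag $\psi=(G_0,\ldots,G_N)$ \emph{at time $i$} if $v\in G_i$ and $v\notin G_{i-1}$.
In that case $G_i=G_{i-1}\vee v$.

Suppose that $(v,\psi)$ is a random pair in which $\psi$ is uniform and $v$ always enters $\psi$ at a fixed time $i\leq d-1$.
Label the vertices of the polygon $G_{i+2}/G_{i-1}$ cyclically as $w_0,\ldots,w_{k-1}$, with $G_i=w_0$ and $G_{i+1}=w_0w_1$.
Choose $r$ uniformly from $\{1,\ldots,k-2\}$, and let $\psi':=(s_{i+1}s_i)^r\psi$.
This replaces $w_0$ and $w_0w_1$ by $w_r$ and $w_rw_{r+1}$.
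The new pair has three properties.
\begin{enumerate}
\item The flag $\psi'$ is uniform.
Indeed, once the faces of ranks other than $i$ and $i+1$ are fixed, each rotation permutes the $2k$ flags of the polygon.
\item The vertex $v$ enters $\psi'$ at time $i+2$, because the edge $w_rw_{r+1}$ does not contain $w_0=G_{i-1}\vee v$.
\item The pair $(v,\psi')$ determines $\psi$ and $r$.
Indeed, $\psi'$ determines the polygon and its orientation, and $v$ then determines $w_0$.
\end{enumerate}
By (3), and because $\psi$ is uniform,
\[
H(v,\psi')=H(v,\psi,r)=H(v,\psi)+\ell_i.
\]
By (1) and (2), the step can be repeated at time $i+2$.

Let $\varphi$ be a uniform flag and $v:=F_1$ its vertex.
Then $v$ enters $\varphi$ at time $1$ and enters $s_1\varphi$ at time $2$.
Both pairs $(v,\varphi)$ and $(v,s_1\varphi)$ have entropy $\log\Phi(P)$.
Starting from either pair, repeat the step as long as possible.
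The final pair has entropy at most $H(v)+\log\Phi(P)$.
Hence $\sum_{i\text{ odd}}\ell_i$ and $\sum_{i\text{ even}}\ell_i$ are both at most $H(F_1)$, which proves the first inequality.

Apply the first inequality to $P/F_j$ and average over $F_j$.
This gives $\sum_{i>j}\ell_i\leq2H(F_{j+1}\mid F_j)$.
The faces of a uniform flag form a Markov chain, so summing over $j$ yields $\sum_ii\,\ell_i\leq2\log\Phi(P)$.
The same inequality for the dual polytope reads $\sum_i(d-i)\ell_i\leq2\log\Phi(P)$.
Adding the two completes the proof.
\end{proof}

\subsection{A bound for all polytopes}
The next lemma is an averaging argument in dimension five, of the kind used in \cite{K90,MKK00} to find unavoidable faces and quotients.

\begin{lemma}
\label{lem: five}
For $1\leq i\leq d-4$ we have $\delta_i+3\delta_{i+1}+3\delta_{i+2}+\delta_{i+3}\leq1$.
\end{lemma}

\begin{proof}
By conditioning on $F_{i-1}$ and $F_{i+5}$, we may assume that $d=5$ and $i=1$.
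Put $x_j:=\E[1/k_j]$.
For a $3$-polytope $Q$ we have $\Phi(Q)=4f_1(Q)$, and Euler's relation gives
\[
\E\Big[\frac1{k_1}+\frac1{k_2}\Big]=\frac{2f_2(Q)+2f_0(Q)}{\Phi(Q)}=\frac12+\frac4{\Phi(Q)}.
\]
So by \eqref{eqn: flag numbers}, the $5$-polytope $P$ satisfies
\[
\frac{f_1(P)}{\Phi(P)}=\frac{x_3+x_4-\frac12}{8},
\qquad
\frac{f_3(P)}{\Phi(P)}=\frac{x_1+x_2-\frac12}{8},
\qquad
\frac{f_2(P)}{\Phi(P)}=\E\frac1{4k_1k_4}.
\]
Since $(\frac13-\frac1{k_1})(\frac13-\frac1{k_4})\geq0$, the last quantity is at least $\frac{x_1+x_4}{12}-\frac1{36}$.
Euler's relation for $P$ implies $f_1(P)+f_3(P)\geq f_2(P)$.
Combining these facts gives $x_1+3x_2+3x_3+x_4\geq7/3$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: defect}]
For integers $k\geq3$ one has $1-3/k\leq\frac12\log(k-2)$.
This is checked directly for $k\leq 9$, and for $k\geq10$ the right side exceeds $1$.
So $D(P)\leq\frac12\sum_i\ell_i$.
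The first three bounds now follow from Proposition~\ref{prop: entropy}, the inequality $H(F_1)\leq\log f_0(P)$, and duality.

For $d\geq4$, sum Lemma~\ref{lem: five} over $i$.
Each $\delta_j$ gets a coefficient of at most $8$, and the total shortfall is $24$.
As $\delta_j\leq1$, we obtain $8D(P)\leq(d-4)+24$.
For $d\leq 3$ this bound is trivial.
The variance bounds follow from Lemma~\ref{lem: variance}.
\end{proof}

\section{Comparison with the Simplex}
\label{sec: comparison}
In this section we study the ratio
\[
R(x):=\frac{h_P(x)/\Phi(P)}{h_\Delta(x)/N!},
\]
which satisfies $R(x)=R(1/x)$.
We then verify the smoothness condition \eqref{eqn: smooth} for all polytopes.

\subsection{Intervals of small defect}
By \eqref{eqn: partition function}, we need to control intervals of every rank, while the defect only sees rank three.
The tool for this is Kalai's inequality \cite{K87}.
It states that every polytope $Q$ of rank $n\geq3$ satisfies
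\begin{equation}
\label{eqn: g2}
f_1(Q)+\sum_{F}\big(f_0(F)-3\big)\geq(n-1)f_0(Q)-\binom n2,
\end{equation}
where $F$ runs over the $2$-faces of $Q$.
(For $n=3,4$ it is an identity.)

\begin{lemma}
\label{lem: intervals}
Every polytope $Q$ of rank $n$ satisfies $1-n!/\Phi(Q)\leq n^2D(Q)$.
\end{lemma}

\begin{proof}
Put $b(Q):=n!/\Phi(Q)$ and $u(Q):=(n-1)!\,(f_0(Q)-n)/\Phi(Q)$.
For $1\leq n\leq2$ we have $b=1$ and $u=0$, so assume that $n\geq3$.
Let $v$ be the vertex of a uniform flag, so that each vertex is chosen with probability $\Phi(Q/v)/\Phi(Q)$.
Then
\begin{equation}
\label{eqn: b recursion}
\E\,b(Q/v)=\frac{(n-1)!\,f_0(Q)}{\Phi(Q)}=b(Q)+u(Q).
\end{equation}
Since $\sum_vf_0(Q/v)=2f_1(Q)$, inequality \eqref{eqn: g2} is equivalent to
\[
(n-1)\big(f_0(Q)-n\big)\leq\sum_v\big(f_0(Q/v)-(n-1)\big)+2\sum_F\big(f_0(F)-3\big).
\]
We also have
\[
\delta_1=\frac{2}{\Phi(Q)}\sum_F\big(f_0(F)-3\big)\Phi(Q/F)\geq\frac{2(n-3)!}{\Phi(Q)}\sum_F\big(f_0(F)-3\big).
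\]
Multiplying the former inequality by $(n-2)!/\Phi(Q)$ therefore gives $u(Q)\leq\E\,u(Q/v)+(n-2)\delta_1$.
By \eqref{eqn: local defect}, $\E\,D(Q/v)=D(Q)-\delta_1$, so induction gives $u(Q)\leq nD(Q)$.
A second induction, using \eqref{eqn: b recursion}, gives $1-b(Q)\leq n^2D(Q)$.
\end{proof}

\subsection{The comparison theorem}
Log-concavity requires a bound on the derivative of $\log R$, and not just on $\log R$ itself.
We obtain it by viewing the sum in \eqref{eqn: partition function} as the partition function of a random set $S$.
The coupling in the proof is the disagreement argument of van den Berg \cite{vdB93}.

\begin{theorem}
\label{thm: comparison}
For every $\tau_0>0$ there is a constant $C$ such that the following holds.
For every $d$-polytope $P$ with $d\geq2$, and every $x=1/(1+\tau)$ with $0<\tau\leq\tau_0$,
\[
0\leq-\log R(x)\leq C\tau^2D(P)
\qquad\text{and}\qquad
\Big|\frac{d}{d\tau}\log R(x)\Big|\leq C\tau\big(1+D(P)\log d\big).
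\]
\end{theorem}

\begin{proof}
All constants below depend only on $\tau_0$.

\emph{Step 1: interpolation.}
Fix a flag, and put $b_I:=|I|!/\Phi_I\in(0,1]$.
For $s\in[0,1]$, give the interval $I$ the weight
\[
\omega_I:=\frac{\tau^{|I|-1}\,b_I^{\,s}}{|I|!},
\qquad\text{and let}\qquad
Z_s:=\sum_{S\subseteq[d]}\ \prod_{I\text{ part of }S}\omega_I.
\]
Let $\pi_s$ be the corresponding probability measure on sets $S$, and write $\pi_s(I)$ for the probability that $I$ is a part of $S$.
By \eqref{eqn: partition function}, $R(x)$ is the average over flags of $e^{-L}$, where $L:=\log Z_0-\log Z_1$.
Differentiating $\log Z_s$ in $s$ gives
\[
L=\sum_I\lambda_I,
\qquad\text{where}\qquad
\lambda_I:=\int_0^1(-\log b_I)\,\pi_s(I)\,ds\geq0.
\]
Breaking a part $I$ into parts of length one, each of weight $1$, is an injective operation.
Hence $\pi_s(I)\leq\omega_I$, and so
\begin{equation}
\label{eqn: lambda}
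\lambda_I\leq(1-b_I)\frac{\tau^{|I|-1}}{|I|!}.
\end{equation}

Now average over flags.
We have $b_I=1$ for $|I|\leq2$.
By Lemma~\ref{lem: intervals} and \eqref{eqn: local defect}, $\sum_{|I|=n}\E[1-b_I]\leq n^3D(P)$.
So Jensen's inequality yields the first claim:
\begin{equation}
\label{eqn: size}
0\leq-\log R(x)\leq\E L\leq D(P)\sum_{n\geq3}\frac{n^3\tau^{n-1}}{n!}\leq C\tau^2D(P).
\end{equation}

\emph{Step 2: conditioning on a part has a local effect.}
Fix the flag and $s$ again.
If $I$ is cut into $I_1$ and $I_2$, then $|I|!\geq|I_1|!\,|I_2|!$ and $\Phi_I\geq\Phi_{I_1}\Phi_{I_2}$.
Therefore $\omega_I\leq\tau\,\omega_{I_1}\omega_{I_2}$.
It follows that each site of $[d]$ belongs to $S$ with probability at least $\kappa:=1/(1+\tau_0)$, conditionally on all other sites.

Fix $I=[i,j]$.
Let $S$ and $S'$ be independent, where $S$ has law $\pi_s$ and $S'$ has law $\pi_s$ conditioned on $I$ being a part.
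Regard $0$ and $N$ as elements of both sets.
Let $l$ be the largest common element that is at most $i$, and let $r$ be the smallest common element that is at least $j$.
Every site outside the interior of $I$ is a common element with conditional probability at least $\kappa^2$.
Thus $\E[r-l]\leq|I|+2\kappa^{-2}$.

Given $l$, $r$ and the restrictions of both sets to $[l,r]$, the two sets have the same law outside $[l,r]$, because the weights multiply over parts.
Hence $\E|S|$ and $\E|S'|$ differ by at most $\E[r-l]\leq C|I|$.
The weight of $S$ depends on $\tau$ only through the factor $\tau^{d-|S|}$, so
\[
\tau\,\Big|\frac{\partial}{\partial\tau}\pi_s(I)\Big|=\pi_s(I)\,\big|\E|S|-\E|S'|\big|\leq C|I|\,\pi_s(I).
\]

\emph{Step 3: the derivative.}
By Step 2, $\tau|\partial L/\partial\tau|\leq C\sum_I|I|\lambda_I$.
Split this sum at $|I|=n_0:=\lceil\log N\rceil+2$.
The short intervals contribute at most $n_0L$.
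By \eqref{eqn: lambda}, the long ones contribute at most $N\sum_{n>n_0}\tau^{n-1}/(n-1)!$.
This is at most $C\tau^2$, because $n_0!$ grows faster than any power of $N$.
Averaging over flags gives
\[
\tau\,\Big|\frac{d}{d\tau}\log R\Big|\leq Cn_0\,\frac{\E[Le^{-L}]}{R}+C\tau^2.
\]
The function $t\mapsto t\log(1/t)$ is concave, so $\E[Le^{-L}]\leq R\log(1/R)$.
Together with \eqref{eqn: size}, this proves the second claim.
\end{proof}

\subsection{Smoothness}
The last ingredient holds for all polytopes, whatever their defect.

\begin{lemma}
\label{lem: smooth}
Let $K\subset(0,\infty)$ be compact.
There is $c>0$ such that for all large $d$, all $d$-polytopes $P$ and all $z\in K$, the variables $X(h_P,z)$ and $X(f_P,z)$ satisfy \eqref{eqn: smooth} and have variance at least $cd$.
\end{lemma}

\begin{proof}
We first show that for some absolute constant $c_0>0$ and all $d\geq40$,
\begin{equation}
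\label{eqn: tail}
\Pr(Y\leq d/41)\leq e^{-c_0d}.
\end{equation}
Let $q:=\lfloor N/41\rfloor$ and $T:=\{41,82,\ldots,41(q-1)\}$, so that the $q$ parts of $T$ have lengths between $41$ and $81$.
Delete the letters in the positions of $T$ from each $\mathbf{ab}$-word.
This sends $\Psi_P$ to the sum, over all chains with rank set $T$, of the tensor products of the $\cc\dd$-indices of their $q$ intervals.
(This is the coproduct identity of \cite{ER98}.)
On $\cc\dd$-words, a deletion either removes a $\cc$ and multiplies by $2$, or turns a $\dd$ into a $\cc$.

The random word of $P$ therefore yields $q$ words with the following law: choose a uniform flag, and then choose independent random words for its $q$ intervals.
If these words contain $Y_1,\ldots,Y_q$ letters $\cc$, then $Y\geq Y_1+\cdots+Y_q-q$.
Given the flag, the $Y_i$ are independent and lie in $[0,80]$.
By Theorem~\ref{thm: defect} and the identity $\E Y=4\Var X_P$, each has mean at least $(40-16)/6=4$.
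Hoeffding's inequality gives $\Pr(Y\leq2q)\leq e^{-q/3200}$.
Since $2q\geq d/41$, this proves \eqref{eqn: tail}.

By \eqref{eqn: mixture}, $X(h_P,z)$ is a mixture, over $Y$, of shifted sums of $Y$ independent Bernoulli variables with parameter $z/(1+z)$.
The law of $Y$ in this mixture is reweighted by $\big((1+z)/(2\sqrt z)\big)^Y$.
This weight is nondecreasing in $Y$, so \eqref{eqn: tail} still holds.
Likewise, $X(f_P,z)$ is a mixture of shifted sums of at least $d/2$ independent Bernoulli variables, with parameters $2z/(1+2z)$ and $z/(1+z)$.
All of these parameters are bounded away from $0$ and $1$.
Each such Bernoulli variable has variance at least $c'$, and its characteristic function has modulus at most $e^{-c'\theta^2}$ on $[-\pi,\pi]$, for some $c'>0$ depending on $K$.
The lemma follows.
\end{proof}

\section{Applications}
\label{sec: apps}

\subsection{Asymptotic normality}

\begin{proof}[Proof of Theorem~\ref{thm: normal}]
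Let $\sigma:=\sqrt{d/12}$, and suppose that $D(P)=o(d)$.
For fixed real $t$, Theorem~\ref{thm: comparison} and the symmetry of $R$ give $\log R(e^{t/\sigma})=O(D(P)/d)=o(1)$.
Hence
\[
\E e^{t(X_P-d/2)/\sigma}=R(e^{t/\sigma})\,\E e^{t(X_\Delta-d/2)/\sigma}\longrightarrow e^{t^2/2},
\]
because $X_\Delta$ is a sum of independent Bernoulli variables with mean $d/2$ and variance $(d+2)/12$.
This gives convergence in distribution.
The local estimate follows from Lemmas~\ref{lem: local} and~\ref{lem: smooth}.

Conversely, convergence in distribution implies $\liminf\Var X_P/\sigma^2\geq1$ by Fatou's lemma.
Then $D(P)=o(d)$ by Lemma~\ref{lem: variance}.
\end{proof}

\subsection{Log-concavity and unimodality}

\begin{proof}[Proof of Theorem~\ref{thm: log-concave}]
We may assume that $\varepsilon<1/5$.
Consider any sequence of polytopes with $d\to\infty$ and $D(P)\log d=o(\sqrt d)$, together with indices $j\in[\varepsilon d,(1-\varepsilon)d]$.
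It suffices to prove that the conclusions hold for all large $d$ along this sequence.
By Theorem~\ref{thm: comparison} and the symmetry of $R$,
\begin{equation}
\label{eqn: lipschitz}
\frac{d}{dx}\log R(x)=o(\sqrt d)\qquad\text{uniformly on compact subsets of }(0,\infty).
\end{equation}

\emph{The $h$-vector.}
By symmetry, assume that $j\leq d/2$.
By \eqref{eqn: mean} there is $x\in[x_0,1]$ with $m(x)=j$, where $x_0>0$ depends only on $\varepsilon$.
Let $\sigma^2:=\Var X(h_\Delta,x)$.
This is at most $d/4$, and it is at least $cd$ by Lemma~\ref{lem: smooth}.
For fixed real $t$,
\[
\E e^{t(X(h_P,x)-j)/\sigma}=\frac{R(xe^{t/\sigma})}{R(x)}\;\E e^{t(X(h_\Delta,x)-j)/\sigma}.
\]
The first factor on the right tends to $1$ by \eqref{eqn: lipschitz}.
The second tends to $e^{t^2/2}$, since $X(h_\Delta,x)$ is a sum of independent Bernoulli variables with mean $j$ and variance $\sigma^2\to\infty$.
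So Lemmas~\ref{lem: local} and~\ref{lem: smooth} apply to $X(h_P,x)$ with $\mu=j$.
The powers of $x$ cancel in the resulting inequality, which leaves $h_j^2>h_{j-1}h_{j+1}$.

\emph{The $f$-vector.}
Put $x=y/(1+y)$, so that $f_P(y)=(1+y)^dh_P(x)$.
The mean of $X(f_\Delta,y)$ is then $dx+(1-x)m(x)$.
By \eqref{eqn: mean}, this equals $j$ for some $y$ in a compact subset of $(0,\infty)$ that depends only on $\varepsilon$.
The ratio of $f_P(y)/\Phi(P)$ to $f_\Delta(y)/N!$ is again $R(x)$.
So the same argument gives $a_j^2>a_{j-1}a_{j+1}$.

\emph{Unimodality.}
By \eqref{eqn: mixture}, $f_P$ is a nonnegative combination of the real-rooted polynomials $(1+2y)^Y(y+y^2)^{(d-Y)/2}$.
The coefficient distribution of each has mean $\frac23Y+\frac34(d-Y)\in[\frac23d,\frac34d]$.
By Darroch's theorem \cite{D64}, each is unimodal with mode within distance $1$ of its mean.
Hence $(a_j)$ is nondecreasing for $j\leq\frac23d-1$ and nonincreasing for $j\geq\frac34d+1$.
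We have shown that the ratios $a_{j+1}/a_j$ decrease throughout $[\varepsilon d,(1-\varepsilon)d]$, which contains the remaining range when $d$ is large.
So $f_P$ is unimodal.
\end{proof}

\subsection{Families of polytopes}

\begin{corollary}
\label{cor: families}
Fix $\varepsilon>0$ and $\alpha<1/2$.
For all large $d$, the conclusions of Theorem~\ref{thm: log-concave} hold for each of the following $d$-polytopes and their duals:
\begin{enumerate}
\item polytopes with at most $\exp(d^\alpha)$ vertices;
\item polytopes with at most $\exp(d^{1+\alpha})$ flags;
\item lattice polytopes in $[0,M]^d$ with $M\leq\exp(d^\alpha)$, and in particular all $0/1$-polytopes;
\item polytopes of any size in which, for some $r\leq d^\alpha$, each face of codimension $r$ is simple or simplicial.
\end{enumerate}
In \textup{(1)--(4)}, the limit theorems of Theorem~\ref{thm: normal} hold even for $\alpha<1$.
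\end{corollary}

\begin{proof}
In cases (1) and (2), $D(P)\leq2d^\alpha$ by Theorem~\ref{thm: defect}.

In case (3), triangulate $P$ by lattice simplices, of which there are at most $d!\,M^d$.
Given a flag $(F_i)$ of $P$, we can choose successively a vertex, an edge, and so on, of the triangulation, forming a chain whose member of rank $i$ lies in $F_i$.
This chain determines the flag.
Hence $\Phi(P)\leq(d+1)!\,d!\,M^d$, and $D(P)\leq4\log(d+1)+2\log M$.

In case (4), every flag has $k_i=3$ for all but at most $r+1$ indices $i$, so $D(P)\leq r+1$.
\end{proof}

\section{Stable Shellings and Further Questions}
\label{sec: stable}
Hlavacek and Solus \cite{HS} proposed reaching general polytopes through \emph{stable shellings}.
By \cite[Lemma 3.3]{HS}, a shelling of the boundary of a cubical polytope is stable exactly when each facet satisfies one of two conditions: its ridges in earlier facets contain no opposite pair, or its ridges in later facets contain no opposite pair.
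A count shows that such shellings need not exist.

\begin{proposition}
\label{prop: stable}
If the boundary of a cubical $d$-polytope $P$ has a stable shelling, then $f_{d-1}(P)\leq2f_0(P)$.
Consequently, some cubical $4$-polytopes have no stable shelling.
\end{proposition}

\begin{proof}
Suppose that the ridges of a facet $F$ lying in earlier facets contain no opposite pair.
Then some vertex of the cube $F$ lies in none of them, so $F$ is the first facet containing that vertex.
The reverse of the shelling is again a shelling \cite[Lemma 8.10]{Z95}.
So in the other case, $F$ is the last facet containing some vertex.
This proves the inequality.

Joswig and Ziegler \cite{JZ00} construct cubical $4$-polytopes with the graph of the $n$-cube, for all $n\geq4$.
These have $2^n$ vertices and $(n-2)2^{n-2}$ facets, so they violate the inequality when $n\geq11$.
\end{proof}

This answers \cite[Questions 3.1 and 5.1]{HS} and disproves \cite[Conjecture 5.3]{HS}.
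It also shows that the argument given there for neighborly cubical polytopes does not apply to all of them.
The real-rootedness of $h_P$ for these polytopes is nevertheless true, by \cite{A21}.

Our approach leaves a different problem in place of the question of Brenti and Welker.

\begin{question}
\label{quest: bounded}
Is $D(P)$ bounded by an absolute constant? Is $D(P)<1$ for every polytope?
\end{question}

Polygons have defect arbitrarily close to $1$.
The identity for $3$-polytopes in the proof of Lemma~\ref{lem: five} gives $\delta_i+\delta_{i+1}<1/2$, so $D(P)<1$ for $d\leq5$.
A positive answer to the first part of Question~\ref{quest: bounded} would extend Theorems~\ref{thm: log-concave} and~\ref{thm: normal} to all polytopes.
By Theorem~\ref{thm: defect}, a sequence of polytopes for which the central limit theorem fails must have at least $e^{cd^2}$ flags, for some $c>0$, along a subsequence.

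\begin{question}
If $D(P)$ is bounded as $d\to\infty$, are all but $o(d)$ of the zeros of $h_P$ real?
\end{question}

\end{document}
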